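# A short proof of the complexity dichotomy for Boolean CSPs parameterized by the number of unsatisfied constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite Boolean constraint language $\Gamma$, the problem Min SAT($\Gamma$) asks for an assignment that violates at most $k$ constraints of a given formula. Its weighted version also bounds the total weight of the violated constraints. Kim, Kratsch, Pilipczuk and Wahlström (SIAM J. Comput. 2025) classified both problems, for every $\Gamma$, as FPT or W[1]-hard in the parameter $k$. We give a short proof of their full classification. Like the original, it starts from directed flow-augmentation. We apply that tool to the implication graph, where a suitably chosen solution is already a minimal cut, and finish by divide and conquer. All hard cases follow from one reduction, without Post's lattice.

## 1 Introduction

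A *Boolean constraint language* $\Gamma$ is a set of relations over $\{0,1\}$. A *constraint* applies one of these relations to a tuple of variables, and a *formula* is a list of constraints, with repetitions allowed. Schaefer [15] determined the languages for which satisfiability is decidable in polynomial time.

We consider formulas that are nearly satisfiable. In Min SAT($\Gamma$) we are given a formula $\mathcal F$ and an integer $k$, and a *solution* is an assignment violating at most $k$ constraints. In Weighted Min SAT($\Gamma$) the constraints have positive integer weights, and the violated ones must also have total weight at most a given $W$. The parameter is always $k$. For example, unit clauses and implications express minimum cuts in digraphs, and arbitrary 2-clauses give Almost 2-SAT [13].

Kim, Kratsch, Pilipczuk and Wahlström [8] settled the parameterized complexity of both problems for every finite $\Gamma$, using their earlier flow-augmentation theorem [7]. This paper gives a much shorter route from that theorem to the classification.

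### 1.1 Our results

A relation is *bijunctive* if it is a conjunction of clauses with at most two literals. It is *IHS-B$-$* if it is a conjunction of unit clauses, implications and negative clauses. *IHS-B$+$* is defined in the same way with positive clauses. A language is bijunctive if all its relations are. It is *IHS-B* if its relations are all IHS-B$-$ or all IHS-B$+$.

Two graphs are defined on the positions of a relation $R(z_1,\dots,z_r)$.

- The *Gaifman graph* $G_R$ joins $i$ and $j$ if the projection of $R$ to these two positions is not all of $\{0,1\}^2$.
- The *arrow graph* $H_R$ has an arc $(i,j)$, for $i\ne j$, if $R$ implies $z_i\to z_j$ but implies neither $z_i=0$ nor $z_j=1$.

A graph is *$2K_2$-free* if, ignoring directions, no four vertices induce exactly two disjoint edges. The classification uses four conditions.

- **(W1)** All nonempty relations of $\Gamma$ contain the all-0 tuple, or all contain the all-1 tuple.
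- **(W2)** $\Gamma$ is bijunctive and every $G_R$, $R\in\Gamma$, is $2K_2$-free.
- **(W3)** $\Gamma$ is IHS-B and every $H_R$, $R\in\Gamma$, is edgeless.
- **(U)** $\Gamma$ is IHS-B and every $H_R$, $R\in\Gamma$, is $2K_2$-free.

**Theorem 1.1** (Kim et al. [8]). *Let $\Gamma$ be a finite Boolean constraint language.*

1. *If (W1), (W2) or (W3) holds, then Weighted Min SAT($\Gamma$) is FPT.*
2. *If these three fail and (U) holds, then Min SAT($\Gamma$) is FPT and Weighted Min SAT($\Gamma$) is W[1]-hard.*
3. *If all four fail, then Min SAT($\Gamma$) is W[1]-hard.*

The two substantial positive cases, also due to [8], are as follows. Throughout, $b$ bounds the arity of the relations and $n$ is the input size.

**Theorem 1.2.** *Under (W2), Weighted Min SAT($\Gamma$) is solvable in deterministic time $2^{\mathrm{poly}(k,b)}n^{O(1)}$.*

**Theorem 1.3.** *Under (U), Min SAT($\Gamma$) is solvable in deterministic time $2^{\mathrm{poly}(k,b)}n^{O(1)}$.*

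We prove all three theorems. The external results we use are flow-augmentation [7], perfect hash families [11], and the W[1]-hardness of Multicolored Clique [2]. The proof in [8] uses these too. It also uses an algorithm for Almost 2-SAT, the Weighted Bundled Cut algorithm of [7], Post's lattice, and a hardness theorem of [1], none of which is needed here. We do not track the polynomials in the exponents, or treat the randomized variants of the algorithms given in [8].

### 1.2 Previous dichotomies and related work

Khanna et al. [5] classified the approximability of Min SAT($\Gamma$), and Bonnet et al. [1] classified its constant-factor approximability in FPT time. A partial version of Theorem 1.1 appeared in [6]. We know of no proof of the full theorem other than [8].

Several of our ingredients come from earlier work.

- Iterative compression [14] followed by renaming of variables is used as in [8, 9].
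- Cuts in implication graphs underlie the algorithms for Almost 2-SAT in [12, 13].
- Filtering candidate constraints until they are linearly ordered is the idea behind the Chain SAT algorithm of [7] and Section 4 of [8]. We extend it to negative 2-clauses.
- Hatzel et al. [3] use flow-augmentation to obtain a CSP with few variables over ordered domains, which they solve through twin-width; see also [4]. Our propagation of splits in Section 3.4 is related to the "connections" of [8, Section 3.3].
- Branching on a negative clause violated by a least solution comes from [8, 9].
- Our couplers and selectors are versions of the double implications and complementary chains of [8]. The underlying reduction goes back to Marx and Razgon [10].

### 1.3 Technical overview

**Bijunctive case.** After compression all clauses are Horn. In the digraph on the variables, which is used in [8], a solution need not be a minimal cut. Section 3.2 of [8] repairs this by repeatedly sampling new flow paths. We observe that no repair is needed in the digraph on the *literals*. One application of flow-augmentation there suffices to arrange the candidates for each violated constraint in a linear order.

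It remains to choose one candidate from each order, subject to monotone binary conditions. We halve one order and propagate the split along a spanning tree. Two of the resulting subproblems have disjoint domains, and each of the others loses a condition. This recursion replaces the branching on non-zero cycles, the path reversal and the call to Weighted Bundled Cut in [8, Section 3.3].

**IHS-B case.** Without negative clauses, the same orders yield least solutions. We compute one and branch on a negative clause that it violates.

**Dichotomy completion.** We read two gadgets off the minimal clauses implied by the relations of $\Gamma$. Any such clause of length at least three gives the first gadget, so Horn and affine languages need no separate treatment.

**Structure of the paper.** Section 2 collects the tools. Sections 3 and 4 prove Theorems 1.2 and 1.3, and Section 5 proves Theorem 1.1.

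## 2 Preliminaries

### 2.1 Cuts and directed flow augmentation

An *$st$-cut* in a digraph $D$ is a set $Z$ of arcs meeting every path from $s$ to $t$. Its *$s$-side* is the set of vertices reachable from $s$ in $D-Z$. The cut is inclusion-wise minimal exactly when, for each $(u,v)\in Z$, the graph $D-Z$ has paths from $s$ to $u$ and from $v$ to $t$. We need flow-augmentation only for minimal cuts.

**Theorem 2.1** ([7, Theorem 3.2]). *Given an $n$-vertex digraph $D$, vertices $s,t$ and an integer $K$, one can compute in time $2^{O(K^4\log K)}n^{O(1)}$ a list of $2^{O(K^4\log K)}(\log n)^{O(K^3)}$ pairs $(A,\mathcal P)$, where $A$ is a set of new arcs and $\mathcal P$ is a family of $st$-paths in $D+A$. For every minimal $st$-cut $Z$ of $D$ with $|Z|\le K$, some pair has these properties: no arc of $A$ leaves the $s$-side of $Z$, and $\mathcal P$ consists of one path for each $e\in Z$, which meets $Z$ exactly in $e$.*

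Such a path leaves the $s$-side only once, through $e$, and so never returns to it.

To *guess* an object means to try all members of a list of length $(2\log n)^{\mathrm{poly}(k,b)}$, computed in time $2^{\mathrm{poly}(k,b)}n^{O(1)}$. Since $(\log n)^m\le 2^{m^2}n^{o(1)}$, a sequence of $\mathrm{poly}(k,b)$ nested guesses fits within our time bounds. By [11], for an unknown set of $h\le k$ constraints we can guess a coloring of all constraints by $[h]=\{1,\dots,h\}$ that is injective on that set.

### 2.2 Constraint satisfaction problems

A constraint with an empty relation can be removed and charged to the budgets. We therefore assume that all relations are nonempty.

**Prime clauses.** A clause on distinct positions of $R$ is *prime* if $R$ implies it but implies none of its proper subclauses. Every clause in a CNF definition of $R$ can be replaced by a prime subclause. The arcs of $H_R$ are exactly the prime implications.

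Let $G'_R$ be the graph formed by the prime 2-clauses. A position that is constant on $R$ is isolated in $G'_R$ and adjacent to all other positions in $G_R$. On the remaining positions the two graphs agree. Hence $G_R$ and $G'_R$ have the same induced copies of $2K_2$.

**Implication graphs.** The *implication graph* of a 2-CNF has as vertices all literals and the constants $1$ and $0=\neg1$. A clause $(\ell\vee\ell')$ gives the arcs $(\neg\ell,\ell')$ and $(\neg\ell',\ell)$. A unit clause $(\ell)$ is read as $(\ell\vee0)$, and parallel arcs are merged. The graph is skew-symmetric: $u$ reaches $v$ if and only if $\neg v$ reaches $\neg u$. The following fact is standard.

**Proposition 2.2.** *Let $\Phi$ be a satisfiable 2-CNF and $L$ a set of literals. If no member of $L$ reaches $0$ or the negation of a member of $L$, then $\Phi\wedge\bigwedge L$ is satisfiable. In particular, this holds if $\Phi\wedge\ell\wedge\ell'$ is satisfiable for all $\ell,\ell'\in L$.*

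*Proof.* The set $U$ reachable from $L$ does not contain $0$, and by skew-symmetry it contains no complementary pair. Take a model of $\Phi$ and overwrite it so that all of $U$ is true. If a clause $(\ell\vee\ell')$ has $\neg\ell\in U$, then $\ell'\in U$. So every clause stays satisfied. ∎

**Tight assignments.** A CNF is *Horn* if each clause has at most one positive literal. Its models are closed under pointwise minimum, and the least model is found by unit propagation.

An assignment $\alpha$ to a Horn CNF is *tight* if no assignment violates a proper subset of the clauses that $\alpha$ violates, and $\alpha$ is the least model of the clauses it satisfies. Any assignment can be replaced by a tight one without violating a new clause: first make the violated set minimal, then take the least model of the other clauses.

## 3 Bijunctive positive case

### 3.1 Reducing to a choice from ordered sets

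A formula is *admissible* if each constraint has the form $B=\varphi(B[1],\dots,B[r])$, with $r\le b$, where the *template* $\varphi$ satisfies two conditions:

- $\varphi$ is a conjunction of unit clauses, implications and negative 2-clauses on the positions $[r]$;
- the 2-clauses of $\varphi$ form a $2K_2$-free graph on $[r]$.

The variables $B[j]$ need not be distinct. There are $2^{O(b^2)}$ templates, and an assignment violates at most $b^2$ clauses of each constraint.

A *frame* for an admissible formula $\mathcal F$ consists of a set $\Phi$ of clauses of $\mathcal F$ and $h\le k$ disjoint, linearly ordered sets of constraints $\mathcal B_1,\dots,\mathcal B_h$. Each $\mathcal B_a$ comes with a set $V_a$ of variables, and each $B\in\mathcal B_a$ with a partial assignment $\beta_B\colon V_a\to\{0,1\}$. An assignment *follows* a tuple $(B_1,\dots,B_h)\in\prod_a\mathcal B_a$ if it satisfies $\Phi$ and extends every $\beta_{B_a}$. We require:

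- **(F1)** An assignment that follows $(B_1,\dots,B_h)$ satisfies all other constraints of $\mathcal F$.
- **(F2)** For every $a$ and $x\in V_a$, the map $B\mapsto\beta_B(x)$ on $\mathcal B_a$ is nondecreasing or nonincreasing.

The frame is *increasing* if all these maps are nondecreasing. A tuple is *feasible* if some assignment follows it.

**Lemma 3.1.** *Given an admissible formula and $k$, we can guess a frame so that the following holds. Every tight assignment violating at most $k$ constraints follows, for some guess, a tuple consisting of exactly the constraints it violates. If no template has a negative 2-clause, all the frames are increasing.*

**Lemma 3.2.** *Given a frame and integer weights on its constraints, we can find a feasible tuple of minimum weight, or report that there is none, in time $2^{\mathrm{poly}(k)}n^{O(1)}$.*

We first deduce the theorem from these lemmas.

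*Proof of Theorem 1.2.* Write each relation as the conjunction of its prime clauses with at most two literals. The 2-clauses form the $2K_2$-free graph $G'_R$.

Insert the constraints one at a time, maintaining a solution. If some prefix of the formula has no solution, reject. At each step we thus know an assignment that violates a set $Y$ of at most $k+1$ constraints. Negate variables so that this assignment is all-0. This changes the signs in the templates but not their graphs. Every clause of a constraint outside $Y$ now has a negative literal.

Guess the values of a solution on the at most $b(k+1)$ variables of $Y$, and enforce each value by $k+1$ copies of a unit clause. Remove $Y$, charging the constraints violated by the guess to both budgets. Abandon the guess if a budget becomes negative.

The remaining formula is admissible, and if it has a solution then it has a tight one. Apply Lemmas 3.1 and 3.2 with the reduced budgets. If there is a tight solution, some frame has a feasible tuple within the weight budget. Conversely, given such a tuple, 2-SAT finds an assignment following it, and this is a solution by (F1). ∎

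### 3.2 A minimal cut in the implication graph

Let $P$ be a sequence of distinct variables. A variable $x$ on $P$ is a *pivot of $P$ under $\alpha$* if $\alpha$ is $1$ on all variables before $x$ and $0$ on all variables after $x$.

**Lemma 3.3.** *Given an admissible formula and $k$, we can guess a sequence $P$ so that the following holds. If $\alpha$ is tight and violates at most $k$ constraints, and $x$ occurs in a clause violated by $\alpha$, then for some guess $x$ is a pivot of $P$ under $\alpha$.*

*Proof.* Let $D$ be the implication graph of all clauses, and $D_\alpha$ that of the clauses satisfied by $\alpha$. Let $S$ be the set reachable from $1$ in $D_\alpha$. Every member of $S$ is true under $\alpha$. Since $\alpha$ is a least model, $S$ also contains every true variable.

Let $Z$ be the set of arcs of $D$ leaving $S$. These arcs come from violated clauses, so $|Z|\le2kb^2$ and $D_\alpha\subseteq D-Z$. Thus $Z$ is a cut from $s=1$ to $t=0$, and its $s$-side is $S$.

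*The cut $Z$ is minimal.* Let $(u,v)\in Z$. We must show that $v$ reaches $0$ in $D-Z$, so assume that it does not already do so in $D_\alpha$. Then $\neg v\notin S$ by skew-symmetry. Moreover, $v$ reaches $\neg v$ in $D_\alpha$. Otherwise Proposition 2.2 would give an assignment that satisfies all clauses satisfied by $\alpha$ and also $(\neg u\vee v)$, contradicting tightness. Now consider the walk
$$v\rightsquigarrow\neg v\to\neg u\rightsquigarrow0 .$$
Its middle arc is the mirror image of $(u,v)$, and is not in $Z$ because $\neg v\notin S$. Its last part exists in $D_\alpha$ because $u\in S$. So the walk avoids $Z$.

*The vertex $x$ is an endpoint of an arc of $Z$.* If the violated clause is $(\neg x\vee\ell)$, then $x\in S$ and $\ell$ is false, so $(x,\ell)\in Z$. Otherwise the clause, being Horn, is $(\neg y\vee x)$, where $y$ is a true variable or the constant $1$. Then $(y,x)\in Z$.

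Apply Theorem 2.1 to $D$ with $K=2kb^2$. Guess a pair with at most $K$ paths, and one of its paths. Let $P$ list the variables on that path in order, omitting negative literals and constants. For the right guess, the path leaves $S$ once, through an arc incident with $x$. The variables before $x$ are then in $S$, hence true, and those after $x$ are outside $S$, hence false. ∎

### 3.3 Ordering the candidates

*Proof of Lemma 3.1.* Let $\alpha$ be tight and violate $h\le k$ constraints. Guess $h$. If $h=0$, let $\Phi$ contain all clauses. Otherwise guess a coloring by $[h]$ that is injective on the violated constraints, and let $B^*_a$ be the violated constraint of color $a$.

**Construction.** Fix a color $a$. Guess the template $\varphi$ of $B_a^*$ and the tuple $\tau$ with $\tau_j=\alpha(B^*_a[j])$, trying only tuples that violate $\varphi$. Let $J$ be the set of positions that occur in clauses of $\varphi$ violated by $\tau$. Call a clause of $\varphi$ *inner* if all its positions lie in $J$. For each $j\in J$, use Lemma 3.3 to guess a sequence $P_j$ with pivot $B_a^*[j]$. Let $V_a$ be the set of variables on these sequences.

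A *candidate* is a constraint $B$ of color $a$ and template $\varphi$ such that $B[j]$ lies on $P_j$ for all $j\in J$. It prescribes values $\beta_B$ on $V_a$ as follows: on each $P_j$, the variables before $B[j]$ get $1$, the variable $B[j]$ gets $\tau_j$, and the later variables get $0$.

Let $\mathcal B_a$ consist of the candidates $B$ for which these prescriptions are consistent and $\beta_B$ satisfies the inner clauses of every *other* candidate of color $a$. After treating all colors, let $\Phi$ consist of all clause occurrences in the formula except the inner clauses of candidates.

Property (F1) holds by construction. For the right guesses, $\alpha$ extends $\beta_{B_a^*}$ and satisfies all other constraints of color $a$, so $B_a^*\in\mathcal B_a$. Every clause violated by $\alpha$ is an inner clause of some $B_a^*$, so $\alpha$ satisfies $\Phi$. Thus $\alpha$ follows $(B_1^*,\dots,B_h^*)$.

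**The order.** We establish (F2) for arbitrary guesses. There is nothing to prove if $|\mathcal B_a|\le1$. For distinct $B,B'\in\mathcal B_a$, define $\sigma,\sigma'\in\{0,1\}^J$ by
$$\sigma_j=\beta_B(B'[j]),\qquad \sigma'_j=\beta_{B'}(B[j]).$$
Both tuples satisfy the inner clauses of $\varphi$. If $B[j]=B'[j]$, then $\sigma_j=\sigma'_j=\tau_j$. Otherwise $\sigma_j\ne\sigma'_j$, and $\sigma_j=1$ exactly when $B'[j]$ precedes $B[j]$ on $P_j$. In both cases, at least one of $\sigma_j,\sigma'_j$ equals $\tau_j$.

Suppose that $B[j]=B'[j]$ for some $j\in J$. Take a clause violated by $\tau$ on positions $j$ and $j'$, with $j'=j$ for a unit clause. Both tuples agree with $\tau$ at $j$, and one of them agrees with $\tau$ at $j'$. That tuple violates an inner clause, a contradiction. Hence each $P_j$ induces a strict linear order on $\mathcal B_a$, and $\sigma'$ is the complement of $\sigma$.

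Two complementary tuples cannot both satisfy a unit clause. If they both satisfy an implication on $j,j'$, then $\sigma_j=\sigma_{j'}$. If they both satisfy a negative 2-clause on $j,j'$, then $\sigma_j\ne\sigma_{j'}$. As $B$ and $B'$ were arbitrary, $P_j$ and $P_{j'}$ induce the same order in the case of an implication, and opposite orders in the case of a negative clause.

Since no inner clause is a unit, the inner 2-clauses form a graph on $J$ with no isolated vertex. This graph is $2K_2$-free, so it is connected. Therefore all the $P_j$ induce the same order up to reversal, and no reversal occurs if $\varphi$ has no negative 2-clause.

Order $\mathcal B_a$ by any one $P_j$. For any $j\in J$ and any $x$ on $P_j$, the value $\beta_B(x)$ is nondecreasing as $B[j]$ moves forward along $P_j$. This gives (F2) and the last statement of the lemma. ∎

### 3.4 Solving the ordered problem

*Proof of Lemma 3.2.* We may assume that $\Phi$ is satisfiable and $h\ge1$. For a literal $\ell$ on $V_a$, let $I_a(\ell)$ be the set of $B\in\mathcal B_a$ such that $\beta_B$ makes $\ell$ true. By (F2), this is a prefix or a suffix of $\mathcal B_a$. By Proposition 2.2, a tuple is feasible if and only if
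$$(B_a,B_c)\notin I_a(\ell)\times I_c(\ell')$$
for all $a\le c$ and all literals $\ell$ on $V_a$ and $\ell'$ on $V_c$ such that $\Phi\wedge\ell\wedge\ell'$ is unsatisfiable.

The conditions with $a=c$ just delete elements of $\mathcal B_a$. Group the others by the pair $(a,c)$ and by which of the two sets are prefixes. The pairs allowed by one group form a *staircase*, meaning a subset of $\mathcal B_a\times\mathcal B_c$ that is downward closed after possibly reversing either order. We must therefore choose one element from each *domain* $\mathcal B_a$, at minimum total weight, subject to at most $2k^2$ staircases.

A *split* of $\mathcal B_a$ is a partition into a prefix and a suffix, possibly empty, named $\mathcal B_a^0$ and $\mathcal B_a^1$ in either order. A staircase is *constant* on a product of sets if it allows all of its pairs or none.

**Claim.** *For every staircase on $\mathcal B_a\times\mathcal B_c$ and every split of $\mathcal B_a$, there is a split of $\mathcal B_c$ such that the staircase is constant on $\mathcal B_a^0\times\mathcal B_c^1$ and on $\mathcal B_a^1\times\mathcal B_c^0$.*

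*Proof of the claim.* By symmetry, let the staircase be downward closed and let $\mathcal B_a^0$ be the prefix. Let $\mathcal B_c^1$ consist of the elements allowed together with some member of $\mathcal B_a^1$. This is a prefix. All of $\mathcal B_a^0\times\mathcal B_c^1$ is allowed, and none of $\mathcal B_a^1\times\mathcal B_c^0$ is. ◊

**The recursion.** Before each call, discard the subproblem if a domain or a staircase is empty, and drop the staircases that allow every pair. The remaining staircases form a multigraph on the indices.

If there is only one index, take the lightest element. If the multigraph is disconnected, solve its components separately. Otherwise split a largest domain into halves. It has at least two elements, since some staircase is not constant. Use the claim to propagate this split to all domains along a spanning tree. Recurse on $\prod_a\mathcal B_a^{\varepsilon_a}$ for each of the at most $2^k$ zero-one vectors $\varepsilon$, and return the best result.

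**Running time.** Let $N=\sum_a|\mathcal B_a|$, let $\mu=\sum_a\lceil\log_2|\mathcal B_a|\rceil$, and let $m$ be the number of staircases. We show by induction that the recursion has at most $N(2^k\mu+1)^m$ leaves. This is clear for a call without children. For a division into components, it holds because $N$ is additive.

After a split, every child has a smaller $\mu$. The two children with constant $\varepsilon$ have disjoint domains, of total size $N$. For every other $\varepsilon$, some tree edge $ac$ has $\varepsilon_a\ne\varepsilon_c$. Its staircase becomes constant, so the child is discarded or has at most $m-1$ staircases. With $X=2^k(\mu-1)+1$, the number of leaves is at most
$$NX^m+2^kNX^{m-1}=NX^{m-1}(2^k\mu+1)\le N(2^k\mu+1)^m .$$
Initially $m\le2k^2$ and $\mu=O(k\log n)$, and the depth is at most $\mu+k$. The time bound follows. ∎

## 4 IHS-B positive case

We first record what the previous section gives for unit clauses and implications.

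**Lemma 4.1.** *Given $k$ and an admissible formula without negative 2-clauses, we can guess an assignment $\gamma$ violating at most $k$ constraints so that the following holds. For every tight $\alpha$ violating at most $k$ constraints, some guess satisfies $\gamma\le\alpha$ pointwise.*

*Proof.* Guess an increasing frame by Lemma 3.1, abandoning it if no tuple is feasible. If two assignments follow two tuples, then their pointwise minimum follows the coordinatewise minimum of the tuples, because $\Phi$ is Horn and the frame is increasing. So there is a least feasible tuple. Lemma 3.2 finds it when each constraint is weighted by its rank in its order.

Let $\gamma$ be the least assignment following this tuple. By (F1) it violates at most $k$ constraints. If $\alpha$ follows any tuple of the frame, then $\min(\gamma,\alpha)$ follows the least one, and so $\gamma\le\alpha$. ∎

*Proof of Theorem 1.3.* Exchanging $0$ and $1$ if necessary, let $\Gamma$ be IHS-B$-$. Write each relation as the conjunction of its prime unit clauses, its prime implications, and negative clauses with at least two literals. Call clauses of the last kind *long*.

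For a set $T$ of variables, obtain $\mathcal F_T$ from $\mathcal F$ by omitting the long clauses from every constraint and adding $k+1$ copies of $(\neg x)$ for each $x\in T$. By (U), this formula meets the assumptions of Lemma 4.1.

Start with $T=\emptyset$ and repeat the following step. Guess $\gamma$ for $\mathcal F_T$ by Lemma 4.1. If $\gamma$ satisfies all long clauses, it is a solution and we accept. Otherwise pick a long clause $C$ violated by $\gamma$, and guess one of these moves:

- delete the constraint containing $C$, decrease $k$ by one, and restart with $T=\emptyset$;
- add one variable of $C$ to $T$.

Abandon a branch when $k<0$ or $|T|>kb^2$. Each branch makes $\mathrm{poly}(k,b)$ guesses, and only yes-instances are accepted.

Now let $\alpha$ be a tight solution for the Horn formula $\mathcal F$. If $\alpha$ violates $C$, the first move gives a yes-instance and we finish by induction on $k$. Otherwise the second move can add a variable $x$ with $\alpha(x)=0$. It remains to show that, with the right guesses of $\gamma$, this happens at most $kb^2$ times in a row.

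Let $D_T$ be the implication graph of $\mathcal F_T$, restricted to the variables and the two constants. Let $Z$ be the set of its arcs that go from a true vertex to a false one under $\alpha$. Then $|Z|\le kb^2$, and $Z$ does not depend on $T$, because $\alpha$ is $0$ on $T$. Put
$$Z_T=\{(u,v)\in Z: v\text{ reaches }0\text{ in }D_T-Z\}.$$
Every path from $1$ to $0$ meets $Z$, and its last arc in $Z$ belongs to $Z_T$. By tightness, $1$ reaches every true variable in $D_T-Z$. Hence $Z_T$ is a minimal cut from $1$ to $0$.

Let $\alpha_T$ be true exactly on the variables reachable from $1$ in $D_T-Z_T$. The arcs violated by any assignment form a cut, so $\alpha_T$ is tight for $\mathcal F_T$. Since $Z_T\subseteq Z$, it violates at most $k$ constraints. Thus some guess has $\gamma\le\alpha_T$.

The added variable $x$ has $\gamma(x)=1$, so it is reachable from $1$ in $D_T-Z_T$. After adding the arc $(x,0)$, the set $Z_T$ is no longer a cut. Therefore the inclusion $Z_T\subseteq Z_{T\cup\{x\}}$ is strict, and there are at most $|Z|\le kb^2$ such steps. ∎

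## 5 Min SAT($\Gamma$) dichotomy

In Sections 5.1 and 5.2 we assume that (W1) fails. A constraint is made *crisp* by repeating it $k+1$ times, where $k$ is the final budget. The other constraints are *soft*. Weights are $1$ unless stated otherwise, and every gadget has its own auxiliary variables.

### 5.1 Initial structural observations

**Constants.** We may use $0$ and $1$ as arguments of constraints, by a standard argument (cf. [5]). Introduce variables $c_0,c_1$ and the crisp constraints $R(c_{\tau_1},\dots,c_{\tau_r})$ for all $R\in\Gamma$ and $\tau\in R$. They allow $(c_0,c_1)=(0,1)$. As (W1) fails, they exclude $(0,0)$ and $(1,1)$. They allow $(1,0)$ only if every relation is closed under complementation, and in that case we may complement the whole assignment.

**Available clauses.** Call a nonempty clause *available* if it has the same signs as a subclause of a prime clause of some $R\in\Gamma$. Both unit clauses are available. Indeed, a relation without the all-0 tuple has a positive prime clause, and a relation without the all-1 tuple has a negative one.

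**Lemma 5.1.** *For every available clause $C$ there is a single constraint $\langle C\rangle$ that is violated if no literal of $C$ is true, and can be satisfied by setting its auxiliary variables if exactly one literal of $C$ is true.*

*Proof.* Take the corresponding prime clause of $R$. Falsify its surplus literals by constants, and put auxiliary variables in the positions outside it. Since the clause is prime, each of its literals is the only true one in some tuple of $R$. ∎

### 5.2 Hard cases

A *coupler* for literals $(\ell_1,\ell_2;\ell_3,\ell_4)$ consists of one soft constraint and possibly some crisp ones, with the following properties.

- **(C1)** If all its constraints are satisfied, then $(\ell_1\vee\ell_2)\wedge(\ell_3\vee\ell_4)$ holds.
- **(C2)** If $\ell_1\ne\ell_2$ and $\ell_3\ne\ell_4$, then all its constraints can be satisfied.
- **(C3)** If all four literals are false, then its crisp constraints can be satisfied.

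**Lemma 5.2.** *If (W2) fails, there is a coupler for some choice of signs of the four literals. If in addition $\Gamma$ is not IHS-B, there is one for $(\neg z_1,z_2;\neg z_3,z_4)$.*

*Proof.* Suppose that a 3-clause is available. Choose the signs to match it, and let $u$ be a literal on an auxiliary variable. The crisp constraints $\langle\ell_1\vee\ell_2\vee u\rangle$ and $\langle\ell_3\vee\ell_4\vee u\rangle$, with the soft constraint $\langle\neg u\rangle$, form a coupler. Here $u$ is set to false for (C2) and to true for (C3).

Otherwise $\Gamma$ is bijunctive, so some $G_R$ has an induced $2K_2$. Its edges are given by prime clauses $(\ell_1\vee\ell_2)$ and $(\ell_3\vee\ell_4)$. Use $R$ as the soft constraint, with auxiliary variables in the other positions. For $i\in\{1,2\}$ and $j\in\{3,4\}$, the missing edge of $G_R$ gives a tuple of $R$ in which $\ell_i$ and $\ell_j$ are false. The other two literals are then true, which proves (C2).

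For the second statement, if a 3-clause with mixed signs is available, the first construction can be given the required signs. If both $(x\vee y)$ and $(\neg x\vee\neg y)$ are available, their crisp conjunction expresses $x\ne y$, which lets us change the signs in any coupler. If neither case applies, the prime clauses other than units and implications are all negative or all positive. Then $\Gamma$ is IHS-B. ∎

The second gadget chooses one of $d$ options. It has variables $x_q,y_q$ for $0<q<d$, and we put $x_0=y_d=1$ and $x_d=y_0=0$. For $p\in[d]$, *state $p$* is the assignment with
$$x_q=1\iff p>q,\qquad y_q=1\iff p\le q .$$
A *selector of value $\omega$* is a formula on these and auxiliary variables with two properties:

- Every assignment satisfying the crisp constraints violates weight at least $\omega$, with equality only if it is in a state.
- Every state extends to an assignment that violates at most two constraints, all soft, of total weight $\omega$.

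**Lemma 5.3.** *If (W2) and (W3) fail, a selector can be constructed in time polynomial in $d$. If (U) fails too, it has unit weights and value $1$.*

*Proof.* **Case 1: (U) fails.** We first find a gadget $L(z_1,z_2,z_3,z_4)$ with one soft constraint. When satisfied, it should imply $z_1\to z_2$ and $z_3\to z_4$. It should be satisfiable on $1100$ and $0011$, and its crisp part should be satisfiable on $1010$.

If $\Gamma$ is not IHS-B, Lemma 5.2 provides $L$. Otherwise some $H_R$ has an induced $2K_2$, say with arcs $(1,2)$ and $(3,4)$. Take $R$ with auxiliary variables in the other positions. The relation implies neither $z_1=0$ nor $z_4=1$, and $(1,4)$ is not an arc. So some tuple has $z_1=1$ and $z_4=0$, and it must begin with $1100$. In the same way, the absence of $(3,2)$ gives $0011$.

The selector consists of the *links* $L(x_{q-1},x_q,y_q,y_{q-1})$ for $q\in[d]$. In state $p$, link $q$ reads $1100$, $1010$ or $0011$ according as $q<p$, $q=p$ or $q>p$. So a state needs to violate only one soft constraint. Conversely, since $x_0=1$ and $x_d=0$, every assignment violates some link $p$. If it violates no other link, the implications from the four constants force state $p$.

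**Case 2: (U) holds.** As (W3) fails, an implication is available. If all prime clauses were units or implications, then $\Gamma$ would be bijunctive and each $G'_R$ would be the underlying graph of $H_R$, so (W2) would hold. Hence some prime clause has two literals of the same sign. Exchanging $0$ and $1$ only exchanges the roles of $x$ and $y$ in a selector, so we may assume that a negative 2-clause is available.

For each $q\in[d]$, take the crisp constraint $\langle\neg x_q\vee\neg y_q\rangle$ and the soft constraints
$$\langle\neg x_{q-1}\vee x_q\rangle\ \text{ of weight } d+1-q,\qquad \langle\neg y_q\vee y_{q-1}\rangle\ \text{ of weight } q .$$
State $p$ needs to violate only the two soft constraints with index $p$, of total weight $d+1$.

Conversely, take an assignment satisfying the crisp constraints. Let $p$ be the least index with $x_p=0$, and $p'$ the greatest index in $[d]$ with $y_{p'-1}=0$. Then $y_{p'}=1$, so $x_{p'}=0$ and $p\le p'$. The violated weight is at least $(d+1-p)+p'\ge d+1$. Equality requires that $p=p'$ and that no other constraint is violated, which forces state $p$. ∎

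**Lemma 5.4.** *If (W1), (W2) and (W3) fail, then Weighted Min SAT($\Gamma$) is W[1]-hard. If (U) fails too, then Min SAT($\Gamma$) is W[1]-hard.*

*Proof.* We reduce from Multicolored Clique. Its input is a graph with vertex classes $U_1,\dots,U_\kappa$, and it asks for a clique with one vertex in each class. It is W[1]-hard in the parameter $\kappa$ [2]. By repeatedly deleting vertices, we may assume that each vertex has a neighbor in every other class, and that no class is empty. Order each class linearly, and let $m=\binom\kappa2$.

**Selectors.** For each ordered pair $i\ne j$, create a selector $\Sigma_{ij}$, of value $\omega_{ij}$, and repeat each of its soft constraints $m+1$ times. Its options are the edges between $U_i$ and $U_j$, sorted by their endpoint in $U_i$. For each $v\in U_i$ except the last, one variable $x_q$ of $\Sigma_{ij}$ says that the selected edge has its $U_i$-endpoint after $v$. Identify these variables over all $j\ne i$.

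**Couplers.** Consider an edge that is option $q$ of $\Sigma_{ij}$ and option $q'$ of $\Sigma_{ji}$. Writing $p$ and $p'$ for the states of these two selectors, add one coupler for
$$(\,p<q,\ \ p>q\,;\ \ p'<q',\ \ p'>q'\,).$$
Each of these statements is expressed by a literal of either sign. Namely, $p<q$ is $y_{q-1}$ or $\neg x_{q-1}$, and $p>q$ is $x_q$ or $\neg y_q$. So the coupler of Lemma 5.2 can be used whatever its signs are.

**Budgets.** Set $W=(m+1)\sum_{i\ne j}\omega_{ij}+m$. If (U) fails, all weights and values are $1$, and we set $k=W=2m(m+1)+m$. This is an unweighted instance. Otherwise set $k=4m(m+1)+m$.

**Correctness.** Given a multicolored clique, let each selector choose the corresponding clique edge. This respects the identifications. By (C2) and (C3), among the coupler constraints we need to violate only the $m$ soft ones of the clique edges. Both budgets are met.

Conversely, take a solution. Every selector is in a state, since otherwise it would cost at least $m+1$ extra weight. So at most $m$ couplers are violated. By (C1), the coupler of an edge is violated whenever either of its two selectors chooses it. There are $m$ pairs of classes, so $\Sigma_{ij}$ and $\Sigma_{ji}$ choose the same edge for all $i\ne j$. By the identifications, all chosen edges that meet $U_i$ meet it in the same vertex. These vertices form a clique. ∎

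### 5.3 Completing the proof

*Proof of Theorem 1.1.* Lemma 5.4 gives both hardness statements. Theorems 1.2 and 1.3 give the algorithms under (W2) and (U). Under (W1), a constant assignment is optimal.

Under (W3), up to exchanging $0$ and $1$, every constraint is a conjunction of positive unit clauses and negative clauses. If such a formula is unsatisfiable, then all variables of some negative clause occur as positive unit clauses. This identifies at most $b+1$ constraints, one of which must be violated. Branch on which of them to delete and charge to the budgets. This solves the weighted problem in time $(b+1)^kn^{O(1)}$. ∎

## 6 Conclusions

Both main algorithms rest on Lemmas 3.1 and 3.2. They use $2K_2$-freeness once, to show that the inner clauses of a template form a connected graph. They use flow-augmentation only to find the sequences of Lemma 3.3. A direct construction of those sequences would remove flow-augmentation from the proof, and we leave this as an open question.

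## References

1. É. Bonnet, L. Egri, B. Lin, D. Marx. Fixed-parameter approximability of Boolean MinCSPs. arXiv:1601.04935.
2. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
3. M. Hatzel, L. Jaffke, P. T. Lima, T. Masařík, M. Pilipczuk, R. Sharma, M. Sorge. Fixed-parameter tractability of Directed Multicut with three terminal pairs parameterized by the size of the cutset: twin-width meets flow-augmentation. SODA 2023. arXiv:2207.07425.
4. P. Jonsson, V. Lagerkvist, J. M. de Vlas, M. Wahlström. Going beyond twin-width? CSPs with unbounded domain and few variables. arXiv:2508.16389.
5. S. Khanna, M. Sudan, L. Trevisan, D. P. Williamson. The approximability of constraint satisfaction problems. *SIAM J. Comput.* 30(6), 2001.
6. E. J. Kim, S. Kratsch, M. Pilipczuk, M. Wahlström. Solving hard cut problems via flow-augmentation. SODA 2021.
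7. E. J. Kim, S. Kratsch, M. Pilipczuk, M. Wahlström. Flow-augmentation I: Directed graphs. *J. ACM*, 2025. Theorem numbers refer to arXiv:2111.03450.
8. E. J. Kim, S. Kratsch, M. Pilipczuk, M. Wahlström. Flow-augmentation III: Complexity dichotomy for Boolean CSPs parameterized by the number of unsatisfied constraints. *SIAM J. Comput.* 54(4):1065–1137, 2025. Section numbers refer to arXiv:2207.07422.
9. S. Kratsch, M. Wahlström. Representative sets and irrelevant vertices: New tools for kernelization. *J. ACM* 67(3), 2020.
10. D. Marx, I. Razgon. Constant ratio fixed-parameter approximation of the edge multicut problem. *Inf. Process. Lett.* 109(20), 2009.
11. M. Naor, L. J. Schulman, A. Srinivasan. Splitters and near-optimal derandomization. FOCS 1995.
12. M. S. Ramanujan, S. Saurabh. Linear time parameterized algorithms via skew-symmetric multicuts. SODA 2014. arXiv:1304.7505.
13. I. Razgon, B. O'Sullivan. Almost 2-SAT is fixed-parameter tractable. *J. Comput. Syst. Sci.* 75(8), 2009.
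14. B. Reed, K. Smith, A. Vetta. Finding odd cycle transversals. *Oper. Res. Lett.* 32(4), 2004.
15. T. J. Schaefer. The complexity of satisfiability problems. STOC 1978.
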